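\documentclass[12pt,fleqn]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remarks}[definition]{Remarks}
\newtheorem{examples}[definition]{Examples}
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\it Proof.}]}
{~\hspace{\fill}~$\Box$\endtrivlist}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{The Riemann--Hilbert problem for real Picard--Vessiot fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An integrable linear differential system on a real algebraic variety has a
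monodromy representation along each component of the real locus. It takes values
in the group of the corresponding real Picard--Vessiot field. We determine the
representations which come in this way from Picard--Fuchs equations: they are
exactly those which preserve a non degenerate quadratic lattice over a totally real
number field. For a rigid integral representation, the same condition decides
whether it comes from any real algebraic system at all. In rank two, a
representation comes from a real algebraic system if and only if its image is
virtually abelian. Finally, the real monodromy of a Picard--Fuchs equation is never
Zariski dense in an infinite differential Galois group. The proofs use harmonic
metrics and unitary Shimura varieties.
\end{abstract}

\section{Introduction}

We start from a theorem of T.~Mochizuki, which completes work of Corlette and of
Jost and Zuo. Let $(V,\nabla)$ be a local system, that is, a flat complex vector
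bundle, on a smooth connected quasi-projective complex variety. Write $J$ for
multiplication by $i$ on real tangent vectors. A hermitian metric $h$ on $V$ gives
a unique decomposition $\nabla=D+\Psi$, where $D$ preserves $h$ and $\Psi$ is a
1-form with self-adjoint values. The metric is {\it pluriharmonic} if all the
connections
\[ \nabla_t=D+\cos t\cdot\Psi+\sin t\cdot\Psi\circ J,\qquad t\in\R, \]
are flat. Then the Higgs field $\theta=\frac12(\Psi-i\,\Psi\circ J)$ is holomorphic
for $D^{0,1}$. We call $h$ {\it admissible} if it is pluriharmonic, tame and pure
imaginary. The last two conditions say that, on a normal crossing compactification,
the eigenvalues of $\theta$ have at most logarithmic poles, with purely imaginary
residues.

\begin{theorem}[{\rm \cite{Mo}}]\label{moch}
A local system has an admissible metric if and only if it is semi-simple. For such
a metric, the orthogonal complement of a flat subbundle is flat. On a simple local
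system the metric is unique up to a positive constant. The pull back of an
admissible metric by a morphism of varieties is admissible.
\end{theorem}

We apply this to real differential equations. A {\it real variety} $X$ is a smooth,
geometrically connected, quasi-projective variety over $\R$. A {\it connection} $M$
on $X$ is an algebraic vector bundle with an integrable connection, both defined
over $\R$. Irregular singularities at infinity are allowed. Let $n$ be the rank of
$M$, let $N$ be a connected component of $X(\R)$ and let $x\in N$.

The entries of a real analytic fundamental matrix at $x$ generate over $\R(X)$ a
real field with constants $\R$. This is a real Picard--Vessiot field in the sense of
Crespo, Hajto and van der Put \cite{CHP}. Its group of differential automorphisms is
a real algebraic group $G\subset\GL(M_x)$. Analytic continuation along loops in $N$
defines the {\it real monodromy}
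\[ \rho:\pi_1(N,x)\rightarrow G(\R)\subset\GL_n(\R). \]
The paper \cite{CHP} proves existence and unicity of real Picard--Vessiot fields and
studies the inverse problem for the group $G$. Here we study the inverse problem for
$\rho$. Let $N$ be a closed connected smooth manifold of positive dimension. A
representation $\rho:\pi_1(N)\rightarrow\GL_n(\R)$ is {\it realized} by a connection
$M$ on a real variety $X$ if some diffeomorphism of $N$ onto a component of $X(\R)$
identifies $\rho$ with the real monodromy of $M$. The {\it real Riemann--Hilbert
problem} asks which $\rho$ are realized.

A connection $M$ is {\it Picard--Fuchs} if, on a dense Zariski open $U\subset X_\C$,
it is a direct summand of a sum of Gauss--Manin connections of smooth projective
families over $U$. A representation $\rho:\Gamma\rightarrow\GL_n(\R)$ of a finitely
generated group is called:\\
(a) {\it integral}, if it is conjugate over $\C$ to a representation whose matrix
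entries are algebraic integers,\\
(b) {\it rigid}, if it is semi-simple and its character is an isolated point of the
character variety ${\rm Hom}(\Gamma,\GL_n(\C))/\!\!/\GL_n(\C)$,\\
(c) {\it totally real orthogonal}, if it is conjugate over $\R$ into the isometry
group of $(F^n,B)$, where $F\subset\R$ is a totally real number field and $B$ is a
non degenerate symmetric bilinear form on $F^n$ (of any signatures),\\
(d) {\it arithmetically orthogonal}, if in (c) it can be taken to preserve also an
$O_F$-lattice $L\subset F^n$.\\

Our main result is the following.

\begin{theorem}\label{main}
Let $N$ be a closed connected manifold of positive dimension and let
$\rho:\pi_1(N)\rightarrow\GL_n(\R)$ be a representation.\\
{\rm (1). Necessity.} The real monodromy of a Picard--Fuchs connection, along any
component of the real locus, is arithmetically orthogonal.\\
{\rm (2). Existence.} If $\rho$ is arithmetically orthogonal, then it is realized by
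a Picard--Fuchs connection. This connection can be taken to be, over $\C$, a summand
of the first cohomology of an abelian scheme.\\
{\rm (3). The rigid case.} If $\rho$ is rigid and is realized by some connection,
then $\rho$ is totally real orthogonal. For $\rho$ rigid and integral the following
are equivalent: $\rho$ is realized by a connection; $\rho$ is realized by a
Picard--Fuchs connection; $\rho$ is arithmetically orthogonal.\\
{\rm (4). Rank two.} If $n=2$, then $\rho$ is realized by a connection if and only if
its image has an abelian subgroup of finite index.
\end{theorem}

\begin{remarks} {\rm $\ $\\
(1). On a smooth complex variety every representation of the fundamental group is the
monodromy of an algebraic connection (Deligne \cite{D1}). Dyckerhoff \cite{Dy}
combined the complex Riemann--Hilbert correspondence with descent to solve the
inverse Galois problem over $\R(z)$. There the monodromy is prescribed on complex
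loops. The components of a real curve have cyclic fundamental groups, so the present
problem is essentially one in several variables. Every finitely presented group is
the fundamental group of a closed 4-manifold, and Theorem \ref{main} applies to all
these groups.\\

\noindent
(2). Simpson \cite{Si} proved that a rigid local system on a complex projective
variety preserves a hermitian form over a CM field, and he conjectured that it comes
from geometry. His idea of applying Hodge theory to all Galois conjugates is used
below. Part (3) is a real counterpart of his theorem and, for integral
representations, of his conjecture. Note that $N$ and $\rho$ are fixed here, but $X$
is allowed to change.\\

\noindent
(3). Real loci of unitary Shimura varieties are known to be related to arithmetic
orthogonal groups; see \cite{Sh}, and \cite{ACT} for the case of real cubic surfaces.
The proof of (2) builds on this. Parts (1) and (2) together say that these examples
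account for the real monodromy of every Picard--Fuchs equation, of any weight.
Neither part assumes that $\rho$ is semi-simple.}\hfill$\Box$
\end{remarks}

{\it We now describe the method.} Write $\sigma$ for complex conjugation on $X(\C)$,
on its tangent vectors and on $\pi:=\pi_1(X(\C),x)$. Let $V$ be a local system on
$X(\C)$ with monodromy $r:\pi\rightarrow\GL_n(\C)$.

A {\it real structure} on $V$ is a flat family of antilinear maps
$c:V_z\rightarrow V_{\sigma z}$ with $c^2=1$. A {\it $\sigma$-form} on $V$ is a flat
family of non degenerate bilinear pairings $b:V_z\times V_{\sigma z}\rightarrow\C$
with $b(v,w)=b(w,v)$. Such a structure exists if and only if, in a suitable basis of
$V_x$ and for all $g\in\pi$,
\begin{equation}\label{two}
r(\sigma g)=\overline{r(g)},\qquad\mbox{resp.,}\qquad r(\sigma g)={}^t r(g)^{-1}.
\end{equation}
Loops in $N$ are fixed by $\sigma$. Thus the restriction of $r$ to $\pi_1(N,x)$ has
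values in $\GL_n(\R)$ in the first case and in ${\rm O}_n(\C)$ in the second.

The complex solutions of a connection on $X$ form a local system with a real
structure, and the restriction of $r$ is the real monodromy. Conversely, a real
structure on $V$ is a descent datum for the regular singular connection on $X_\C$
attached to $V$ by \cite{D1}. Hence every local system with a real structure comes
from a regular singular connection on $X$.

For $\gamma\in\Aut(\C)$, let $V^\gamma$ be the local system with monodromy
$r^\gamma=\gamma\circ r$. The second condition in (\ref{two}) passes from $V$ to
$V^\gamma$. The first one in general does not. The last ingredient of the proof
allows us to move from one condition to the other.

\begin{theorem}\label{exch}
Let $V$ be a semi-simple local system on $X(\C)$. The local system
$V^J:=(V,D+\Psi\circ J)$ does not depend on the admissible metric. If $V$ has a real
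structure, then $V^J$ has a $\sigma$-form. If $V$ has a $\sigma$-form, then $V^J$ has
a real structure.
\end{theorem}

For compact curves, the two conditions (\ref{two}) define the two involutions of the
moduli space of Higgs bundles studied in \cite{BS,BG}. It is known that these differ
by the sign of the Higgs field; see also \cite{BHS} for projective varieties. Theorem
\ref{exch} is a version of this fact for open varieties. What is new here is its
combination with Galois conjugation and with restriction to the real locus.

\section{The proof of Theorem \ref{main}}

\subsection{Reduction to continuous maps}

\begin{lemma}\label{nash}
Let $N$ be as in Theorem \ref{main}, let $Z$ be a real variety and let
$f:N\rightarrow Z(\R)$ be continuous. There are a real variety $X$, a morphism
$p:X\rightarrow Z$ and a diffeomorphism $s$ of $N$ onto a component of $X(\R)$ such
that $p\circ s$ is homotopic to $f$.
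\end{lemma}
\begin{proof}
Let $\overline{Z}$ be a projective closure of $Z$. Let $f_1,\dots,f_k$ be real forms
of one positive degree whose common zero set in $\overline Z$ is
$\overline{Z}\setminus Z$. The complement of $\sum f_j^2=0$ in $\overline{Z}$ is an
affine open subset of $Z$ which contains $Z(\R)$. So we may assume that $Z$ is closed
in an affine space $\mathbb{A}^m$.

By Nash's theorem, $N$ is diffeomorphic to a Nash submanifold of a Euclidean space.
Approximate $f$ by a polynomial map to $\R^m$ and compose with the Nash retraction of
a tubular neighbourhood onto $Z(\R)$ (\cite{BCR}, \S 8.9). This gives a Nash map $f'$
homotopic to $f$. By the theorem of Artin and Mazur (\cite{BCR}, Theorem 8.4.4),
$f'=p\circ s$, where $s$ is a Nash diffeomorphism onto an open subset of a non
singular irreducible real algebraic set and $p$ is polynomial.

Let $X$ be the smooth locus of the affine variety over $\R$ defined by this set. It
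is irreducible and has a real point, so it is geometrically connected. The set $s(N)$
is compact, connected and open in $X(\R)$, hence a component. It is Zariski dense in
$X$, so $p$ maps $X$ into $Z$.
\end{proof}

{\it Thus, to realize $\rho$, it suffices to find a local system with a real structure
on some $Z(\C)$ and a continuous map $N\rightarrow Z(\R)$ which pulls it back to
$\rho$.}

\subsection{Proof of Theorem \ref{exch}}\label{secexch}

Write $V=\oplus_j V_j\otimes E_j$, with the $V_j$ simple and pairwise non isomorphic
and the $E_j$ vector spaces. Fix an admissible metric $h_j$ on each $V_j$. By Theorem
\ref{moch}, the admissible metrics on $V$ are exactly the orthogonal sums
$\oplus_j h_j\otimes k_j$, with $k_j$ a hermitian metric on $E_j$. This has two
consequences.\\
(i). $D$ and $\Psi$ do not depend on the metric, and every flat map between
semi-simple local systems commutes with $D$ and $\Psi$. In particular $V^J$ is well
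defined.\\
(ii). If $h$ and $h'=h(a\,\cdot,\cdot)$ are admissible, then so is their midpoint
$h(a^{1/2}\,\cdot,\cdot)$.

The midpoint is symmetric in $h,h'$, and its formation commutes with duality and with
complex conjugation.

An admissible metric on $V$ induces admissible metrics on the dual $V^*$, on the
conjugate $\overline{V}$ and on $\sigma^*V$. Indeed, the flatness of all $\nabla_t$ is
preserved; in the third case $t$ is replaced by $-t$. An eigenvalue $\alpha$ of
$\theta$ is replaced by $-\alpha$, $\alpha$ and $\sigma^*\overline{\alpha}$
respectively. On a compactification defined over $\R$, these forms again have
logarithmic poles with purely imaginary residues.

A real structure is a flat isomorphism $\sigma^*\overline{V}\rightarrow V$ and a
$\sigma$-form is a flat isomorphism $V\rightarrow\sigma^*V^*$. In each case we obtain
a map $h\mapsto h^\dagger$ on the set of admissible metrics. In terms of norms it is
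\[ \|v\|_{h^\dagger}=\|cv\|_h,\qquad\mbox{resp.,}\qquad
\|v\|_{h^\dagger}=\sup_{w\neq0}\,|b(v,w)|/\|w\|_h. \]
This map is an involution, since $c^2=1$, resp., $b$ is symmetric. After replacing
$h$ by the midpoint of $h$ and $h^\dagger$, we have $h=h^\dagger$.

Take $h$ linear in its first variable. The formula
\[ b(v,w)=h(v,cw) \]
defines a smooth family $b$ if $c$ is given, and a smooth family $c$ if $b$ is given.
In both cases $h=h^\dagger$ implies $h(cv,cw)=h(w,v)$. Then
$b(w,v)=h(w,cv)=h(c^2v,cw)=b(c^2v,w)$. So in both cases $b$ is symmetric and $c^2=1$.
The given structure is a flat isometry and is therefore parallel for $D$. Since $h$ is
parallel for $D$, both $b$ and $c$ are.

Let $\Psi'$ be any 1-form with self-adjoint values. For $\epsilon=\pm1$ consider the
condition
\[ (*_\epsilon)\qquad \Psi'(u)\,c=\epsilon\,c\,\Psi'(\sigma u)
\quad\mbox{for all real tangent vectors } u \mbox{ of } X(\C). \]
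The family $c$ is parallel for $D+\Psi'$ if and only if $(*_{+1})$ holds. Further,
\[ b(\Psi'(u)v,w)+b(v,\Psi'(\sigma u)w)=h\big(v,(\Psi'(u)c+c\Psi'(\sigma u))w\big). \]
So $b$ is parallel for $D+\Psi'$ if and only if $(*_{-1})$ holds. Finally $\sigma$ is
antiholomorphic, that is, $\sigma J=-J\sigma$. Hence, if $\Psi$ satisfies
$(*_\epsilon)$, then $\Psi\circ J$ satisfies $(*_{-\epsilon})$. This proves the
theorem.\hfill$\Box$

\subsection{Proof of the necessity}\label{secnec}

We say that a local system on $X(\C)$ is {\it geometric} if, on a dense Zariski open
$U$, it is a direct summand of a sum of local systems $R^j\phi_*\C$ with
$\phi$ smooth and projective over $U$.

\begin{lemma}\label{geom}
Let $V$ be geometric. Then $V$ is semi-simple, its monodromy is integral, and every
$V^\gamma$ is geometric. The Higgs field of $V$ has nilpotent values and
$V^J\cong V$.
\end{lemma}
\begin{proof}
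The map $\pi_1(U)\rightarrow\pi$ is surjective and admissible metrics restrict to
admissible metrics. So all statements can be checked on $U$. The local systems
$R^j\phi_*\C$ are semi-simple (\cite{D2}, 4.2.6) and defined over $\Z$. Hence their
simple summands are defined over a number field, preserve a lattice there, and are
permuted by $\Aut(\C)$. This gives the first sentence.

Each simple summand underlies a polarized complex variation of Hodge structure
(\cite{D3}, Proposition 1.13), and so does $V|_U$. The Hodge metric is pluriharmonic.
The Hodge decomposition $\oplus V^p$ is preserved by $D$, the Higgs field $\theta$
lowers $p$ by one, and its adjoint $\theta^*$ raises $p$ by one. Thus $\theta$ is
nilpotent and the metric is admissible. Let $a$ act on $V^p$ as $i^{-p}$. Then
\[ a\circ(D+\theta+\theta^*)\circ a^{-1}=D+i\theta-i\theta^*=D+\Psi\circ J, \]
so $a$ is an isomorphism $V\rightarrow V^J$ over $U$.
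\end{proof}

We need a theorem of Moret-Bailly (\cite{MB}, Th\'eor\`eme 1.3). Let $O$ be a smooth
geometrically irreducible variety over a number field $F_0$, and let $S$ be a finite
set of places of $F_0$. If $O$ has a point over the completion at each place in $S$,
then $O$ has a point over a finite extension of $F_0$ in which all places in $S$ split
completely.

\begin{lemma}\label{desc}
Let $\Gamma$ be finitely generated and let $\rho:\Gamma\rightarrow\GL_n(\R)$ be a
representation. Suppose that, over $\C$,\\
{\rm (a)} $\rho$ is conjugate into $\GL_n(\overline{\Q})$,\\
{\rm (b)} $\rho$ is conjugate into ${\rm O}_n(\C)$,\\
{\rm (c)} $\rho^\gamma$ is conjugate into $\GL_n(\R)$ for every $\gamma\in\Aut(\C)$.\\
Then $\rho$ is totally real orthogonal. If moreover $\rho$ is integral, then it is
arithmetically orthogonal.
\end{lemma}
\begin{proof}
By (a), the conjugacy class $O$ of $\rho$ is a smooth, irreducible, locally closed
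subvariety of ${\rm Hom}(\Gamma,\GL_n)$ defined over $\overline{\Q}$. Let the number
field $F_0\subset\C$ be its field of definition. By (c), each conjugacy class
$O^\gamma$ contains a real representation. So it meets its complex conjugate and is
equal to it. Hence $\gamma(F_0)\subset\R$, and $O$ has a real point for this embedding
of $F_0$. Thus $F_0$ is totally real. By Moret-Bailly's theorem, applied to the real
places, $O$ has a point $\rho_1$ over a totally real number field $F$ with
$F_0\subset F\subset\R$. The real representations $\rho$ and $\rho_1$ are conjugate
over $\C$, hence over $\R$.

The symmetric forms invariant under $\rho_1$ form a linear space defined over $F$. By
(b), the determinant is not identically zero on this space. So there is a non
degenerate invariant form $B$ over $F$.

If $\rho$ is integral, then $\rho_1$ is conjugate over $\overline\Q$ to a
representation with integral entries. So the entries of $\rho_1(\Gamma)$ have a common
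denominator, and $L=\sum_{g}\rho_1(g)O_F^n$ is an invariant lattice.
\end{proof}

{\it Proof of part} (1). Let $V$ be the local system of a Picard--Fuchs connection and
let $\rho$ be the real monodromy. Then $V$ is geometric and has a real structure. By
Lemma \ref{geom}, $\rho$ is integral, which gives (a). By Theorem \ref{exch},
$V\cong V^J$ has a $\sigma$-form, which gives (b). It follows that $V^\gamma$ has a
$\sigma$-form. Since $V^\gamma$ is geometric, Theorem \ref{exch} shows that
$V^\gamma\cong(V^\gamma)^J$ has a real structure. This gives (c), and Lemma \ref{desc}
applies.\hfill$\Box$

\subsection{Proof of the existence}

Consider the following data.\\
(a) A contractible complex manifold $\cD$ with an antiholomorphic involution $\sigma$,
whose fixed set $\cD^\sigma$ is non empty and contractible.\\
(b) A group $\Lambda$ acting holomorphically on $\cD$, and an involutive automorphism
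$\lambda\mapsto\lambda'$ of $\Lambda$ such that
$\sigma\circ\lambda=\lambda'\circ\sigma$.\\
(c) A normal subgroup $\Lambda_0=\Lambda_0'$ of finite index which acts freely and
properly, and a structure of quasi-projective variety on $Y=\Lambda_0\backslash\cD$.
We require that $\Phi=\Lambda/\Lambda_0$ acts algebraically on $Y$ and that $\sigma$
is the complex conjugation of a model of $Y$ over $\R$.

\begin{lemma}\label{constr}
Let $N$ be a closed connected manifold and let $\varphi:\pi_1(N)\rightarrow\Lambda$ be
a homomorphism with $\varphi(g)'=\varphi(g)$ for all $g$. There are a real variety $Z$
and a continuous map $f:N\rightarrow Z(\R)$ with the following properties.\\
{\rm (i)}. $Z(\C)=\Lambda\backslash(\cD\times W)$ for a simply connected complex
manifold $W$ and a free and proper diagonal action. Thus $\pi_1(Z(\C))=\Lambda$.\\
{\rm (ii)}. Complex conjugation acts on this group by $\lambda\mapsto\lambda'$, and
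$f$ induces $\varphi$.
\end{lemma}
\begin{proof}
Put $m=\dim N+3$ and $R=\C[\Phi]^m$. Let $\Phi$ act on $R$ by left multiplication, and
let $\sigma$ act on each factor by $\sum a_gg\mapsto\sum\overline{a_g}\,g'$. For
$g\neq1$ the fixed space of $g$ has complex codimension at least $m$ in $R$. Its
intersection with the real form $R^\sigma$ has therefore real codimension at least $m$
in $R^\sigma$. Let $W\subset R$ be the complement of the union of these fixed spaces.
By general position, $W$ and $W^\sigma$ are $(m-2)$-connected.

The finite group $\Phi$ acts freely on $Y\times W$ and is normalized by $\sigma$. So
the quotient is the set of complex points of a real variety $Z$, and (i) holds. We take
the base point of the universal covering in $\cD^\sigma\times W^\sigma$. Then complex
conjugation acts on $\Lambda$ by $\lambda\mapsto\sigma\lambda\sigma=\lambda'$.

The group $\pi_1(N)$ acts through $\varphi$ on $\cD^\sigma\times W^\sigma$. This space
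is $(\dim N)$-connected, so the associated bundle over $N$ has a section. A section is
a $\varphi$-equivariant map from the universal covering of $N$ to
$\cD^\sigma\times W^\sigma$. It descends to the required map $f$.
\end{proof}

{\it Proof of part} (2). Suppose that $\rho$ preserves the form $B$ and the lattice
$L\subset F^n$. On $F(i)^n$ consider the hermitian form $H(v,w)=B(v,\overline{w})$ and
the lattice $\tilde L=L\oplus iL$. Let $\Lambda\subset\GL_n(F(i))$ be the group of
isometries of $H$ which preserve $\tilde L$, and put $\lambda'=\overline{\lambda}$.
Then $\rho$ is a homomorphism $\varphi$ as in Lemma \ref{constr}.

Extend each embedding $\nu:F\rightarrow\R$ to $F(i)$ by $i\mapsto i$. Then
$\tilde L\otimes_\Z\R=\oplus_\nu\C^n$, and the summand with index $\nu$ has a hermitian
form $H_\nu$, of some signature $(p_\nu,q_\nu)$. Let $\cD_\nu$ be the space of maximal
negative definite subspaces for $H_\nu$. Put $\cD=\prod_\nu\cD_\nu$ and let $\sigma$ be
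complex conjugation of subspaces. In a suitable real basis, $\cD_\nu$ is the set of
complex $p_\nu\times q_\nu$-matrices of operator norm $<1$, and $\sigma$ conjugates the
entries. So $\cD$ and $\cD^\sigma$ are convex, and we have the data (a) and (b).

Let $\Lambda_0$ be the kernel of the action of $\Lambda$ on $\tilde L/3\tilde L$. It is
a torsion free arithmetic subgroup of $\prod_\nu{\rm U}(p_\nu,q_\nu)$, so it acts freely
and properly on $\cD$. By Baily and Borel \cite{BB}, $Y=\Lambda_0\backslash\cD$ is a
smooth quasi-projective variety (possibly a point). By Borel \cite{Bo}, every
holomorphic map from a smooth algebraic variety to $Y$ is algebraic. We apply this to
the elements of $\Phi$, and to $\sigma$ viewed as a holomorphic map from the conjugate
variety of $Y$ to $Y$. This gives (c).

Take $Z$ and $f$ from Lemma \ref{constr}. The inclusion
$r:\Lambda\subset\GL_n(F(i))\subset\GL_n(\C)$ satisfies
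$r(\lambda')=\overline{r(\lambda)}$. So it defines a local system $V$ with a real
structure on $Z(\C)$, and $f$ pulls $V$ back to $\rho$.

It remains to find the abelian scheme. For $z=(P_\nu)\in\cD$, let $I_z$ be the complex
structure on $\tilde L\otimes\R$ which is $-i$ on each $P_\nu$ and $i$ on its
$H_\nu$-orthogonal complement. The alternating form
$\psi={\rm tr}_{F/\Q}\,{\rm Im}\,H$ is rational on $\tilde L$ and is invariant under
$\Lambda$ and $I_z$. One has $\psi(I_zv,v)>0$ for $v\neq0$. Write
$\tilde L\otimes\C=\oplus_\nu(\C^n\oplus\C^n)$ according to the embeddings
$\nu,\overline\nu$ of $F(i)$. The eigenspace of $I_z$ for $-i$ is the sum of the
$P_\nu$ and of their orthogonal complements for the bilinear forms $\nu(B)$. It depends
holomorphically on $z$.

So $\tilde L$ defines on $Z(\C)$ a polarizable variation of integral Hodge structure of
type $\{(-1,0),(0,-1)\}$. Such a variation is the first homology of an abelian scheme
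$A$, projective over $Z_\C$ (\cite{D2}, 4.4.3). The representation $r$ is a summand of
$\tilde L\otimes\C$, and the latter is self-dual by means of $\psi$. The Gauss--Manin
connection of $A$ is regular singular \cite{D1}. Hence the regular singular connection
on $Z$ attached to $V$ is, over $\C$, a summand of $H^1_{dR}(A/Z_\C)$. Its pull back by
the morphism of Lemma \ref{nash} realizes $\rho$.\hfill$\Box$

\subsection{Proof of the rigid case}

The local system of a connection need not be semi-simple. Also $V^J$ is not known to be
semi-simple when $V$ is. The next lemma deals with both points.

\begin{lemma}\label{ss}
Let $\pi$ be a group with an automorphism $\sigma$ such that $\sigma^2=1$. If a
representation $r:\pi\rightarrow\GL_n(\C)$ satisfies one of the conditions
{\rm (\ref{two})}, then its semi-simplification $r^{ss}$ satisfies the same condition
in a suitable basis.
\end{lemma}
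\begin{proof}
Write the condition as $r\circ\sigma=\tau\circ r$. The Zariski closure $H$ of $r(\pi)$
is stable under $\tau$. By Mostow \cite{Ms}, $H$ has a Levi subgroup $H_0$ which is
stable under $\tau$. In the first case one takes a Levi subgroup defined over $\R$. In
the second case one intersects $H$ with a Levi subgroup of
$H\rtimes\langle\tau\rangle$ containing $\tau$.

The projection $p:H\rightarrow H_0$ commutes with $\tau$, so $p\circ r$ satisfies the
condition. This representation is semi-simple, because its image is dense in the
reductive group $H_0$. It has the same character as $r$, because the unipotent radical
of $H$ acts trivially on the composition factors of $r$.
\end{proof}

{\it Proof of part} (3). Let $\rho$ be rigid, with character $\chi$, and put
$\Gamma=\pi_1(N)$. The character variety of $\Gamma$ is defined over $\Q$. So $\chi$
has algebraic values and each $\gamma\circ\chi$ is again an isolated point. Since
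$\rho$ is semi-simple, condition (a) of Lemma \ref{desc} holds.

Let $V$ be any semi-simple local system on $X(\C)$. The connections $\nabla_t$, for
$0\leq t\leq\pi/2$, form a continuous path of flat connections from $V$ to $V^J$.
Therefore, {\it if the character of $V|_N$ is an isolated point, then $V^J|_N$ has the
same character.}

Suppose now that $\rho$ is realized by a connection on $X$. Let $V$ be the
semi-simplification of its local system. It has a real structure by Lemma \ref{ss}, and
$V|_N$ has character $\chi$. Put $V_1=(V^J)^{ss}$. By Theorem \ref{exch} and Lemma
\ref{ss}, $V_1$ has a $\sigma$-form. So $V_1|_N$ is an orthogonal representation, and
its character is $\chi$. Its semi-simplification is isomorphic to $\rho$ over $\C$.
Lemma \ref{ss}, applied to $\Gamma$ with $\sigma=1$, gives (b).

The local system $V_1^\gamma$ is semi-simple and has a $\sigma$-form. By Theorem
\ref{exch}, $(V_1^\gamma)^J$ has a real structure. Its restriction to $N$ is a real
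representation with character $\gamma\circ\chi$. The semi-simplification of this
restriction is real and is isomorphic to $\rho^\gamma$ over $\C$. This gives (c).

By Lemma \ref{desc}, $\rho$ is totally real orthogonal, and it is arithmetically
orthogonal if it is integral. Together with part (2) this proves part
(3).\hfill$\Box$

\subsection{Proof of the rank two case}

{\it Suppose that $\Lambda=\rho(\pi_1(N))$ is virtually abelian.} Here the rank is
arbitrary. Choose a normal subgroup $\Lambda_0\cong\Z^k$ of finite index. Since
$H^2(\Lambda/\Lambda_0,\Lambda_0\otimes\R)=0$, the action of $\Lambda_0$ on $\R^k$ by
translations extends to an affine action of $\Lambda$. Let $\cD=\C^k$, with the
complexified action and the usual conjugation, and put $\lambda'=\lambda$. The
coordinates $t_j=e^{2\pi iz_j}$ identify $Y$ with $(\C^*)^k$. The group $\Phi$ acts by
monomial maps followed by translations, and $\sigma$ acts by
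$t_j\mapsto1/\overline{t_j}$. So Lemma \ref{constr} applies. The inclusion
$\Lambda\subset\GL_n(\R)$ satisfies the first condition in (\ref{two}). By Lemma
\ref{nash}, $\rho$ is realized.\\

{\it Conversely, let $\rho$ be realized and let $n=2$.} Let
$r:\pi\rightarrow\GL_2(\C)$ be the complex monodromy, so that
$r\circ\sigma=\overline r$. We may pass to a subgroup of finite index in $\pi$. Indeed,
its intersection with its image under $\sigma$ defines a finite \'etale covering of $X$
over $\R$, with a real point above $x$. Passing to this covering replaces $\pi_1(N)$ by
a subgroup of finite index.

So we may assume that the image of $\det r$ is torsion free. Then $\det r=\eta^2$ for a
character $\eta$ of $\pi$. The character $(\eta\circ\sigma)/\overline{\eta}$ has order
at most two, and we may assume that it is trivial. Twisting by $\eta^{-1}$ does not
change commutators. Thus we may assume that $r$ has values in $\SL_2(\C)$. We may also
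assume that $r(\pi)$ is not virtually abelian.

We now use the classification of Corlette and Simpson \cite{CS}, as completed by Loray,
Pereira and Touzet (\cite{LPT}, Corollary B). It states that the projectivization
$\mathbb{P}r$ of such a representation is the pull back, by a morphism, either of a
tautological representation of a polydisk Shimura modular orbifold, or of a
representation of the fundamental group of an orbifold curve.

{\it The first case}. On a finite covering, the tautological representation lifts to a
rank two summand of the cohomology of an abelian scheme, with determinant of finite
order (\cite{CS}, \S 9). Its pull back differs from $r$ by a character of finite order.
So, on a further covering, $r$ is geometric. By \S\ref{secnec}, $\rho$ preserves a non
degenerate binary quadratic form. The orthogonal group of such a form is virtually
abelian.

{\it The second case}. The image of $\mathbb{P}r$ is infinite. So the orbifold curve has
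infinite fundamental group, and it has a finite \'etale covering by an ordinary curve.
After passing to a covering of $X$, the representation $\mathbb{P}r$ factors through a
dominant morphism $\phi:X_\C\rightarrow C$ to a smooth curve. After replacing $C$ by its
normalization in $\C(X)$, the general fibre $T$ of $\phi$ is smooth and irreducible.

The representation $\mathbb{P}r$ is trivial on $\pi_1(T)$. Since
$r\circ\sigma=\overline r$, it is also trivial on $\pi_1(\sigma T)$. If $\phi$ were non
constant on the variety $\sigma T$, then $\pi_1(\sigma T)$ would have an image of finite
index in $\pi_1(C)$, and $\mathbb{P}r$ would have finite image. So $\phi$ is constant on
$\sigma T$. Hence $\sigma$ preserves the subfield $\C(C)$ of $\C(X)$. It induces an
antiholomorphic involution of the smooth completion of $C$, compatible with $\phi$.

The fixed points of this involution in $C$ form a manifold of real dimension one, which
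contains $\phi(N)$. Its components have cyclic fundamental groups. So
$\mathbb{P}\rho$ has cyclic image and $\rho$ has abelian image. This completes the proof
of Theorem \ref{main}.\hfill$\Box$

\section{Comments and Examples}

By Schlesinger's theorem, the complex monodromy group of a regular singular connection
is Zariski dense in $G(\C)$. The real monodromy of a Picard--Fuchs connection behaves in
the opposite way, whichever real form $G$ is.

\begin{proposition}
Let $M$ be a Picard--Fuchs connection on $X$ and let $G$ be the group of its real
Picard--Vessiot field at $x\in X(\R)$. If the image of the real monodromy is Zariski
dense in $G$, then $G$ is finite.
\end{proposition}
\begin{proof}
Let $N$ be the component of $x$ and let $V$ be the local system of $M$. By
\S\ref{secnec}, $V$ has a $\sigma$-form $b$. The form $b_x$ is invariant under the real
monodromy, hence under $G(\C)$, hence under $\pi$. So $b_x$ extends to a flat family of
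bilinear forms $\beta:V_z\times V_z\rightarrow\C$, and $\beta=b$ along $N$.

Let $u$ be tangent to $N$. We apply statement (i) of \S\ref{secexch} to the flat maps
$\beta:V\rightarrow V^*$ and $b:V\rightarrow\sigma^*V^*$. The first shows that
$\Psi(Ju)$ is skew for $\beta$. The second shows that $\Psi(Ju)$ is symmetric for $b$,
because $\sigma Ju=-Ju$. Hence $\Psi(Ju)=0$. Then $\theta(u)=\frac12\Psi(u)$ is
self-adjoint for $h$. It is nilpotent by Lemma \ref{geom}, so it is zero. The
holomorphic form $\theta$ thus vanishes at all points of $N$, which is a totally real
submanifold of maximal dimension. So $\theta=0$ and $V$ is unitary.

The same argument applies to every $V^\gamma$, with $b^\gamma$ and $\beta^\gamma$. An
integral representation of a finitely generated group, all of whose Galois conjugates
are unitary, has finite image. Since $M$ is regular singular, $G$ is finite.
\end{proof}

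\begin{examples} Representations which are realized and representations which are not.
{\rm In each example $N$ is a closed manifold with fundamental group $\Gamma$.\\

\noindent
(1). Let $\Gamma$ be an irreducible lattice in a connected linear semi-simple Lie group
of real rank at least two, without compact factors. By Margulis (\cite{Ma}, Chapters VII
and IX), every finite dimensional representation of $\Gamma$ is integral and has
vanishing $H^1$. Hence every representation is rigid. So part (3) of Theorem \ref{main}
solves the real Riemann--Hilbert problem for $\Gamma$ completely.

For instance, the standard representations of $\SL_n(\Z)$, $n\geq3$, and of
${\rm Sp}_{2g}(\Z)$, $g\geq2$, are not orthogonal. They are not realized by any
connection on any real variety. In contrast, the second one is the complex monodromy of
the universal principally polarized abelian variety.\\

\noindent
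(2). For any $\Gamma$ and any $\rho:\Gamma\rightarrow\GL_n(\Z)$, the representation
$\rho\oplus\rho^*$ preserves the hyperbolic form on $\Z^{2n}$. So it is realized by a
Picard--Fuchs connection. Together with (1), this shows that a direct summand of a
realized representation need not be realized.\\

\noindent
(3). The condition on the field cannot be omitted. Let $\alpha=\sqrt[3]{2}$ and let
$\Gamma$ be the special orthogonal group of $x_1x_5+x_2x_4+x_3^2$ over $\Z[\alpha]$. It
is an irreducible lattice in ${\rm SO}(3,2)\times{\rm SO}_5(\C)$. The inclusion
$\Gamma\subset\GL_5(\R)$ is rigid, integral and orthogonal. For the unit $e=\alpha-1$,
the element ${\rm diag}(e,1,1,1,e^{-1})$ has trace $3+2\alpha+\alpha^2$. This number is
not totally real, so the representation is not realized.\\

\noindent
(4). Let $N$ be a closed oriented hyperbolic surface and let
$\rho:\Gamma\rightarrow\SL_2(\R)$ lift its holonomy. By part (4) of Theorem \ref{main},
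$\rho$ is not realized. The representation ${\rm Sym}^2\rho$ is orthogonal. It is
defined over the field generated by the numbers $({\rm tr}\,\rho(g))^2$, and it is
integral if and only if these numbers are algebraic integers \cite{Vi}. So
${\rm Sym}^2\rho$ is realized by a Picard--Fuchs connection if and only if these numbers
are totally real algebraic integers. This is the condition that the Fuchsian group is
semi-arithmetic in the sense of \cite{SW}.}\hfill$\Box$
\end{examples}

Two questions are not settled here. We do not determine which non rigid representations
of rank at least three are realized by arbitrary connections. We also do not decide
whether a rigid representation which is realized must be integral. The second question
is the real analogue of Simpson's integrality conjecture \cite{Si}.

\end{document}
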